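\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mmse}{mmse}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Hm}{\mathsf{H}}
\newcommand{\CN}{\mathrm{CN}}
\newcommand{\Kc}{\mathcal{K}}

\begin{document}
\title{The High-SNR Capacity of the MIMO Relay Channel\\ with a Small Relay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the full-duplex complex Gaussian relay channel with $t$ antennas at the sender, $t$ antennas at the receiver, and a relay with $r_2$ receiving and $t_2$ transmitting antennas, $r_2+t_2\le t$. Under an explicit condition on the channel gains, the capacity at power $P$ is shown to be $t\log P+L+O(P^{-1/2})$, where $L$ is the value of a convex program. For generic gain matrices, the condition holds once the sender--relay link is weak enough or the relay--receiver link is strong enough. The capacity stays a constant below the cutset bound, and it is approached by superposing coherent partial decode--forward and compress--forward.
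\end{abstract}

\section{Introduction}

In the relay channel of van der Meulen~\cite{vdM}, a third node listens to a sender and helps it reach a receiver. Cover and El Gamal~\cite{CEG} gave the cutset upper bound on the capacity, together with the lower bounds now called partial decode--forward and compress--forward. These bounds do not meet for the Gaussian channel with independent noise at the relay and the receiver, except in degenerate cases. Much of the later work has therefore aimed at approximating the capacity, especially at high signal-to-noise ratio (SNR). The following is known.
\begin{itemize}
\item For the multiple-input multiple-output (MIMO) channel with $t_1$ antennas at the sender and $r_2$ receiving antennas at the relay, Jin and Kim~\cite{JK} showed that partial decode--forward is within $\min(t_1,r_2)$ bits and within a factor of two of the cutset bound. They gave a similar additive gap for compress--forward.
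\item The cutset bound is loose. This was proved for a relay with a separate link to the receiver in~\cite{WO,WBO,LO}, and for the single-antenna full-duplex channel in~\cite{GN,EGN}.
\end{itemize}
These results leave an interval of constant length around the capacity, however large the SNR is. The natural goal is to shrink this interval to a point.

For generic gains, the two cuts have the same number of degrees of freedom exactly when the sender and the receiver have equally many antennas. Both cuts then compete in the constant term. On the achievability side, the two basic schemes were superposed in~\cite[Th.~7]{CEG}. Chong, Motani, and Garg~\cite{CMG} improved the superposition by backward decoding, and Lee and Chung~\cite{LC} extended it to networks. On the converse side, the closest work is that of El Gamal, Gohari, and Nair~\cite{EGN}. Their bound resembles the compress--forward bound, but its auxiliary random variable need not satisfy the Markov condition that a description made by the relay satisfies. A capacity formula for the general relay channel was recently proposed in~\cite{Pon} and disproved in~\cite{Shiu}. We know of no published converse that matches a superposition of the two schemes on a Gaussian relay channel where neither suffices alone.

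This paper gives such a converse at high SNR. Its contributions are as follows.
\begin{itemize}
\item When the sender and the receiver have $t$ antennas and the relay has $r_2+t_2\le t$, we determine the capacity up to $O(P^{-1/2})$ on an explicit region of channel gains (Theorem~\ref{thm:main}). The region has nonempty interior.
\item For a single-antenna relay, the formula is a maximum over two real numbers (Corollary~\ref{cor:single}).
\item Throughout the region, the cutset bound is off by a constant and coherent transmission is necessary. For a weak relay, partial decode--forward also loses a constant (Proposition~\ref{prop:compare}).
\item The converse is an upper bound valid at every SNR (Theorem~\ref{thm:upper}). It rests on a change of variables that preserves volume because the relay is strictly causal, and on an information inequality that is informative for discrete inputs (Theorem~\ref{thm:ineq}).
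\end{itemize}
The converse needs $r_2+t_2\le t$. In particular, it does not settle the channel in which every node has one antenna.

Section~\ref{sec:setup} describes the model and states the results. Section~\ref{sec:ach} proves the lower bound, Section~\ref{sec:conv} the upper bound, and Section~\ref{sec:ineq} the information inequality. Section~\ref{sec:comp} evaluates the bounds and shows that they meet.

Logarithms are natural. For a matrix $A$, we write $A^\Hm$ for its conjugate transpose, $A^\dagger$ for its pseudoinverse, $|A|$ for its determinant, and $\|A\|$ for its largest singular value. The relation $A\succeq B$ means that $A-B$ is positive semidefinite. Constants in $O(\cdot)$ depend only on the gain matrices.

\section{Problem Setup and Main Results}\label{sec:setup}

The channel outputs at the relay and at the receiver are
\begin{equation}\label{eq:model}
Y_2=G_{21}X_1+Z_2,\qquad Y_3=G_{31}X_1+G_{32}X_2+Z_3,
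\end{equation}
where $X_1,Y_3\in\mathbb C^t$, $X_2\in\mathbb C^{t_2}$, and $Y_2\in\mathbb C^{r_2}$. The noise vectors $Z_2$ and $Z_3$ are independent $\CN(0,I)$. A code of length $n$ consists of an encoder $x_1^n(m)$, relay functions $x_{2i}(y_2^{i-1})$, and a decoder. The message is uniform, and $\sum_i\E(X_{ji}^\Hm X_{ji})\le nP$ for $j=1,2$. The capacity $C(P)$ is the supremum of the rates achievable with vanishing average probability of error.

We assume that $G_{31}$ is invertible. After discarding relay outputs that carry only noise, we may assume that $G_{21}$ has rank $r:=r_2$. Put
\[
G_{3*}=[G_{31}\ \ G_{32}],\qquad A=G_{21}G_{31}^{-1},\qquad b=\|G_{31}^{-1}G_{32}\|,
\]
and let $a_1\ge\dots\ge a_r>0$ be the singular values of $A$. Thus the $a_j$ and $b$ measure the two relay links relative to the direct link.

Two subspaces of the receiver's space $\mathbb C^t$ matter. The range of $A^\Hm$ carries the part of the sender's signal that the relay hears. The range of $G_{32}$ carries the relay's own signal. Let $\phi$ be the smallest angle between them. That is, if $\Pi$ projects onto the orthogonal complement of the range of $G_{32}$, then $\sin\phi$ is the least length of $\Pi v$ over unit vectors $v$ in the range of $A^\Hm$. Put
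\begin{equation}\label{eq:theta}
\theta=\frac{\sin^2\phi}{1+a_1^2}<1.
\end{equation}
If $r_2+t_2\le t$, then $\theta>0$ and $AG_{32}\ne0$ for almost all gain matrices.

Our lower bound is an evaluation of a known one.

\begin{proposition}[Decode--compress--forward bound~\cite{CMG,LC}]\label{prop:cmg}
Fix a distribution $F(u_0,u_1,x_1)F(x_2|u_0)F(\hat y_2|y_2,x_2,u_0,u_1)$ that meets the power constraints, and write $U=(U_0,U_1)$. Suppose that $I(U_1;Y_2|U_0,X_2)>0$ and
\begin{equation}\label{eq:wz}
I(X_2;Y_3|U)\ge I(\hat Y_2;Y_2|U,X_2,Y_3).
\end{equation}
Then $C(P)\ge\min(R_1,R_2)$, where
\begin{align*}
R_1&=I(U_1;Y_2|U_0,X_2)+I(X_1;\hat Y_2,Y_3|U,X_2),\\
R_2&=I(X_1,X_2;Y_3)-I(\hat Y_2;Y_2|U,X_1,X_2,Y_3).
\end{align*}
\end{proposition}

This form is the three-node case of~\cite[Th.~1]{LC}. The third rate constraint there exceeds $R_1$ by the slack in~\eqref{eq:wz}. The bound extends to Gaussian channels by the usual discretization~\cite[Sec.~3.4]{EGK}.

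Let $\Kc$ be the set of matrices
\[
K=\begin{bmatrix}K_1&K_{12}\\K_{12}^\Hm&K_2\end{bmatrix}\succeq0
\]
of size $t+t_2$ with $\tr K_1\le1$ and $\tr K_2\le1$. Put $K_{1|2}=K_1-K_{12}K_2^\dagger K_{12}^\Hm$. For $K\in\Kc$ and $c\in[0,\infty)^r$, define
\[
\alpha(K)=\log|G_{3*}KG_{3*}^\Hm|,\qquad
\beta(K)=\log|G_{31}K_{1|2}G_{31}^\Hm|,\qquad
\Gamma(c)=\sum_{j=1}^r\log\bigl(1+a_j^2(1-e^{-c_j})\bigr),
\]
and
\begin{equation}\label{eq:L}
L=\max_{K\in\Kc,\ c\ge0}\ \min\Bigl\{\beta(K)+\Gamma(c),\ \alpha(K)-\sum_{j=1}^r c_j\Bigr\}.
\end{equation}
Here $K_{12}$ measures coherent cooperation, and $c_j$ is the rate spent on describing the relay's noise in its $j$th mode.

Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $AG_{32}\ne0$ and
\begin{equation}\label{eq:cond}
\frac{a_1^2}{(1+tb^2)^{1/r}}\le\frac{\theta^3}{25}.
\end{equation}
Then, as $P\to\infty$,
\[
C(P)=t\log P+L+O(P^{-1/2}).
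\]
\end{theorem}

\begin{remark}
The angle $\phi$ does not change when a gain matrix is multiplied by a nonzero scalar. Hence, whenever $\phi>0$, condition~\eqref{eq:cond} holds after $G_{21}$ is scaled down far enough, whatever the strength of $G_{32}$. It also holds after $G_{32}$ is scaled up far enough, whatever the strength of $G_{21}$. We have not optimized the right side of~\eqref{eq:cond}.
\end{remark}

\begin{corollary}\label{cor:single}
Let $r_2=t_2=1$, $t\ge2$, and $a=a_1$. If $0<\phi<\pi/2$ and $25a^2(1+a^2)^3\le(1+tb^2)\sin^6\phi$, then Theorem~\ref{thm:main} applies, and
\[
L=\log|G_{31}G_{31}^\Hm|+\max_{\substack{p>0,\ \rho\ge0\\ p+\rho^2<1}}
\log\Biggl[p\Bigl(\frac{1-\rho^2-p}{t-1}\Bigr)^{t-1}\,
\frac{(1+a^2)\bigl(p+(b+\rho)^2\bigr)}{(1+a^2)p+(b+\rho)^2}\Biggr].
\]
\end{corollary}

The constant $L$ is out of reach of the simpler bounds.

\begin{proposition}\label{prop:compare}
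Under the hypotheses of Theorem~\ref{thm:main}, there is $\eta>0$ such that the following hold for all large $P$.
\begin{enumerate}
\item The cutset bound is at least $C(P)+\eta$.
\item Codes with uncorrelated inputs, $\sum_i\E(X_{1i}X_{2i}^\Hm)=0$, achieve at most $C(P)-\eta$.
\item If $a_1\le1$, the partial decode--forward bound is at most $C(P)-\eta$.
\end{enumerate}
\end{proposition}

Theorem~\ref{thm:main} combines a lower bound and an upper bound. The lower bound needs no condition on the angle.

\begin{proposition}\label{prop:lower}
If $AG_{32}\ne0$, then $C(P)\ge t\log P+L-O(P^{-1/2})$.
\end{proposition}

For $\kappa>0$, put
\[
\psi(\kappa)=\max_{c\ge0}\Bigl[\Gamma(c)-\kappa\sum_jc_j\Bigr],\qquad
g(\kappa)=(1+\kappa)\log(1+\kappa)-\kappa\log\kappa.
\]
Let $\bar a_j^2=\max(a_j^2,\kappa)$. Differentiation gives the reverse water-filling solution
\begin{equation}\label{eq:psi}
e^{-c_j}=\frac{\kappa(1+\bar a_j^2)}{(1+\kappa)\bar a_j^2},\qquad
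\psi(\kappa)=\sum_{j=1}^r\bigl[(1+\kappa)\log(1+\bar a_j^2)-\kappa\log\bar a_j^2-g(\kappa)\bigr].
\end{equation}

\begin{theorem}\label{thm:upper}
Let $0<\kappa\le\min(a_1^2,\theta^3/25)$ and $\sigma^2\ge1/\kappa$. For every $P$,
\begin{equation}\label{eq:upper}
(1+\kappa)C(P)\le\max_{K\in\Kc}\Bigl[\log|\sigma^2I+PG_{31}K_{1|2}G_{31}^\Hm|+\kappa\log|I+PG_{3*}KG_{3*}^\Hm|\Bigr]+\psi(\kappa)+t\log(1+\sigma^{-2}).
\end{equation}
\end{theorem}

The main tool in its proof is an inequality that does not involve the relay channel.

\begin{theorem}\label{thm:ineq}
Let $0<\theta<1$ and $0<\kappa\le\theta^3/25$. Let $X\in\mathbb C^k$ have finite second moment, and let
\[
Y=X+Z,\qquad O=\sqrt{\theta/(1-\theta)}\,X+Z',
\]
where $Z$ and $Z'$ are independent $\CN(0,I_k)$ vectors, independent of $X$. For every $V$ such that $(X,O)\to Y\to V$ is a Markov chain,
\begin{equation}\label{eq:ineq}
I(X;V,O)-\kappa I(Y;V|X)\le I(X;Y)+k\Bigl[(1+\kappa)\log\frac1{1-\theta}-g(\kappa)\Bigr].
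\end{equation}
\end{theorem}

\section{Decode--Compress--Forward (Proof of Proposition~\ref{prop:lower})}\label{sec:ach}

The relay decodes a coarse layer of the sender's signal and later sends it coherently with the sender. At high SNR, decoding this layer costs a vanishing rate. The compression index uses a vanishing fraction of the relay's power.

Let $(K,c)$ attain~\eqref{eq:L}. Put $\epsilon=P^{-1/2}$ and $d_j=e^{-c_j}$, and let $\delta>0$ be a constant to be chosen. We apply Proposition~\ref{prop:cmg} with the following variables, in which all added noises are independent.
\begin{itemize}
\item $(X_1,U_0)\sim\CN(0,(1-\epsilon)PK)$. Write $X_1=K_{12}K_2^\dagger U_0+X_f$, where $X_f\sim\CN(0,(1-\epsilon)PK_{1|2})$ is independent of $U_0$.
\item $X_2=U_0+W$, with $W\sim\CN(0,(\epsilon P/t_2)I)$.
\item $U_1=G_{21}X_f+N$, with $N\sim\CN(0,\delta\epsilon PI)$.
\item In the basis of left singular vectors of $A$, the $j$th entry of $\hat Y_2$ is $\sqrt{1-d_j}$ times the $j$th entry of $Y_2$, plus $\CN(0,d_j)$ noise.
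\end{itemize}
The power constraints hold. Since $\beta(K)$ is finite, $K_{1|2}$ is positive definite, and so $I(U_1;Y_2|U_0,X_2)>0$.

Let $J=I(U_1;G_{21}X_f)$. The conditional covariance of $G_{21}X_f$ given $G_{21}X_f+Z_2$ is at most $I$. Therefore
\[
I(U_1;Y_2|U_0,X_2)=J-I(U_1;G_{21}X_f\,|\,G_{21}X_f+Z_2)\ge J-r\log\Bigl(1+\frac1{\delta\epsilon P}\Bigr).
\]
By the chain rule and data processing,
\[
I(X_1;\hat Y_2,Y_3|U,X_2)\ge I(X_f;\hat Y_2,Y_3|U_0,X_2)-J\ge t\log((1-\epsilon)P)+\beta(K)+\Gamma(c)-J.
\]
The last step holds because the channel from $G_{31}X_f$ to $(\hat Y_2,Y_3)$ is Gaussian with a Fisher information matrix of determinant $e^{\Gamma(c)}$. Adding the two bounds gives $R_1\ge t\log P+L-O(P^{-1/2})$. Next, $I(\hat Y_2;Y_2|U,X_1,X_2,Y_3)=\sum_jc_j$, so
\[
R_2\ge t\log((1-\epsilon)P)+\alpha(K)-\sum_jc_j\ge t\log P+L-O(P^{-1/2}).
\]

It remains to verify~\eqref{eq:wz}. We have $Y_2-A(Y_3-G_{32}X_2)=Z_2-AZ_3$. Hence the right side of~\eqref{eq:wz} is at most $\sum_j[c_j+\log(1+a_j^2)]$, which does not depend on $P$ or $\delta$. From $(Y_3,U)$ one can compute $AG_{32}W+AZ_3-N$, and $W$ is independent of $U$. Hence the left side is at least
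\[
\log\Bigl(1+\frac{\epsilon P\|AG_{32}\|^2}{t_2(\delta\epsilon P+a_1^2)}\Bigr).
\]
For a small enough $\delta$, condition~\eqref{eq:wz} thus holds for all large $P$. \hfill\IEEEQED

\section{The Upper Bound (Proof of Theorem~\ref{thm:upper})}\label{sec:conv}

\subsection{Coordinates and the Multiple Access Cut}

Rotate the outputs at the relay and at the receiver by the singular vectors of $A$. Let $X$ and $B$ be the rotated versions of $G_{31}X_1$ and $G_{32}X_2$. Write $X=(X_h,X_u)$, where $X_h\in\mathbb C^r$ is the part that the relay hears. Then $Y_2=\diag(a_j)X_h+Z_2$.

Following the idea of channel enhancement in~\cite{WSS}, we replace $\diag(a_j)$ by $\bar A=\diag(\bar a_j)$. The new relay can simulate the old one by scaling its observation and adding independent noise. We may condition on that noise, since it is independent of the message and the bound~\eqref{eq:code} below is concave in $K$. It therefore suffices to treat deterministic relay functions for the channel
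\[
Y_2=\bar AX_h+Z_2,\qquad Y_3=X+B+Z_3.
\]

Fix a code of length $n$. In this section, variables without a time index denote whole blocks, and matrices act on each symbol. Let $K$ be the time average of the second moment matrices of $(X_{1i},X_{2i})$, so that $K/P\in\Kc$. Put
\[
\Delta=I(Y_2;Y_3|X)=h(Y_3|X)-h(Z_3)<\infty.
\]
As in~\cite{WO,EGN}, this quantity is lost across the multiple access cut:
\begin{equation}\label{eq:mac}
I(X;Y_3)+\Delta=h(Y_3)-h(Z_3)\le n\log|I+G_{3*}KG_{3*}^\Hm|.
\end{equation}
The rest of the proof bounds $I(X;Y_3)-\kappa\Delta$.

\subsection{Removing the Part That the Relay Does Not Hear}

Let $N\sim\CN(0,\sigma^2I)$ be independent of everything else, and put
\[
S=X_u+N,\qquad Y_e=(X_h,0)+B+Z_3.
\]
Since $Y_3+(0,N)=Y_e+(0,S)$, we have $I(X,B;Y_3+(0,N))\le I(X,B;S,Y_e)$. Expanding both sides and using $h(Y_3)\le h(Y_3+(0,N))$ gives
\begin{align*}
h(Y_3)&\le h(S,Y_e)+h(Z_3+(0,N))-h(Z_3)-h(N)\\
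&=h(S)+h(Y_e|S)-n(t-r)\log(\pi e)+n(t-r)\log(1+\sigma^{-2}).
\end{align*}
The law of $B$ given $(X,S)$ depends only on $X_h$, so $h(Y_3|X)=h(Y_e|X_h,S)$. Thus
\begin{equation}\label{eq:remove}
I(X;Y_3)\le I(X_h;Y_e|S)+h(S)-n(t-r)\log(\pi e)+nt\log(1+\sigma^{-2}).
\end{equation}

\subsection{Splitting the Receiver's Observation}

Let $M=I+\bar A^2$. Let $E$ be the $t\times r$ matrix with $Ex=(x,0)$, and let $\Pi$ be the projection of Section~\ref{sec:setup} in the rotated coordinates. Then $\Pi B=0$. Since $\kappa\le a_1^2$, we have $\bar a_j\le a_1$, and so
\[
Q:=E^\Hm\Pi E\succeq(\sin^2\phi)I\succeq\theta M.
\]
The matrix $T=(\theta M)^{1/2}Q^{-1}E^\Hm\Pi$ therefore satisfies
\[
TE=(\theta M)^{1/2},\qquad TB=0,\qquad TT^\Hm\preceq I.
\]
Append $r$ independent $\CN(0,1)$ coordinates to each symbol of $Y_e$. Apply a unitary matrix whose first $r$ rows are $[\,T\ \ (I-TT^\Hm)^{1/2}\,]$. The result is a pair
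\[
O=(\theta M)^{1/2}X_h+Z_O,\qquad V=HX_h+B'+Z_V.
\]
Here $Z_O$ and $Z_V$ are independent white noises, $B'$ is a fixed linear image of $B$ at each time, and $H^\Hm H=I-\theta M$. The appended coordinates are pure noise, so
\begin{equation}\label{eq:split}
I(X_h;Y_e|S)=I(X_h;V,O|S),\qquad I(Y_2;V|X_h)=\Delta.
\end{equation}

Put $M'=\bar A^2+H^\Hm H=(1-\theta)M$, and define
\begin{equation}\label{eq:Yprime}
Y'=M'^{-1/2}\bigl(\bar AY_2+H^\Hm(V-B')\bigr).
\end{equation}
This is the sufficient statistic for $X_h$ in the linear Gaussian observation $(Y_2,HX_h+Z_V)$. With $X'=M'^{1/2}X_h$, we have
\[
Y'=X'+\text{white noise},\qquad O=\sqrt{\theta/(1-\theta)}\,X'+Z_O.
\]
Since $V$ is a function of $(Y_2,HX_h+Z_V)$, sufficiency shows that $(X',O,S)\to Y'\to V$ is a Markov chain.

We now use strict causality. The symbol $B_i'$ is a function of $Y_2^{i-1}$. For fixed $V$, \eqref{eq:Yprime} therefore says that $Y_i'$ equals $M'^{-1/2}\bar AY_{2i}$ plus a function of $Y_2^{i-1}$. In particular, $Y'^{\,i-1}$ and $Y_2^{i-1}$ determine each other given $V$. The chain rule gives
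\[
h(Y'|V,X_h)=h(Y_2|V,X_h)+n\log\frac{|\bar A^2|}{|M'|}.
\]
Also $h(Y'|X_h)=h(Y_2|X_h)$, because both noises are white. Together with~\eqref{eq:split}, this yields, for arbitrary relay functions,
\begin{equation}\label{eq:volume}
I(Y';V|X',S)=I(Y';V|X')=\Delta+n\log\frac{|M'|}{|\bar A^2|}.
\end{equation}

\subsection{Combining the Bounds}

Apply Theorem~\ref{thm:ineq} to $(X',Y',O,V)$ with $k=nr$, conditionally on each value of $S$, and average. By~\eqref{eq:split} and~\eqref{eq:volume},
\[
I(X_h;Y_e|S)-\kappa\Delta\le h(Y'|S)-nr\log(\pi e)+n\kappa\log\frac{|M'|}{|\bar A^2|}-nr\bigl[(1+\kappa)\log(1-\theta)+g(\kappa)\bigr].
\]
Put $\bar Y=\bar A^{-1}Y_2$. Both $\bar Y$ and $M'^{-1/2}Y'$ equal $X_h$ plus Gaussian noise, and $\bar Y$ is the noisier one because $M'\succeq\bar A^2$. Hence $h(Y'|S)\le h(\bar Y|S)+n\log|M'|$. Substituting $M'=(1-\theta)M$ and using~\eqref{eq:psi}, we get
\begin{equation}\label{eq:bc}
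I(X_h;Y_e|S)-\kappa\Delta\le h(\bar Y|S)-nr\log(\pi e)+n\psi(\kappa).
\end{equation}

The pair $(\bar Y_i,S_i)$ equals $X_i$ plus noise that is independent of $(X_i,X_{2i})$. The noise covariance is at most $\sigma^2I$, since $\bar a_j^{-2}\le1/\kappa\le\sigma^2$. Moreover, $X_{2i}$ is a function of $\bar Y^{i-1}$. Subtracting the linear estimate $K_{12}K_2^\dagger X_{2i}$ of $X_{1i}$, and using the Gaussian entropy bound and concavity, we obtain
\begin{equation}\label{eq:fresh}
h(\bar Y,S)\le\sum_{i=1}^nh(\bar Y_i,S_i|X_{2i})\le n\log\bigl|\pi e(\sigma^2I+G_{31}K_{1|2}G_{31}^\Hm)\bigr|.
\end{equation}
Add~\eqref{eq:remove}, \eqref{eq:bc}, \eqref{eq:fresh}, and $\kappa$ times~\eqref{eq:mac}. The terms in $\Delta$ cancel, and
\begin{equation}\label{eq:code}
\frac{1+\kappa}nI(X;Y_3)\le\log|\sigma^2I+G_{31}K_{1|2}G_{31}^\Hm|+\kappa\log|I+G_{3*}KG_{3*}^\Hm|+\psi(\kappa)+t\log(1+\sigma^{-2}).
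\end{equation}
Fano's inequality completes the proof. \hfill\IEEEQED

\section{The Information Inequality (Proof of Theorem~\ref{thm:ineq})}\label{sec:ineq}

The proof has two steps. The first exchanges the observation $O$ for a Gaussian measurement of $Y$, and it leaves a surplus proportional to a Fisher information. The second bounds the resulting expression with an error proportional to the same Fisher information. The second step is modeled on Courtade's strong entropy power inequality~\cite{Cou}. That inequality involves $h(X)$, which is $-\infty$ for a codebook, so it cannot be used here directly.

We may assume that $I(Y;V|X)<\infty$. For random vectors in $\mathbb C^k$, write
\[
\langle\xi,\xi'\rangle=\frac1k\operatorname{Re}\E(\xi^\Hm\xi'),\qquad
\|\xi\|^2=\langle\xi,\xi\rangle,\qquad
\mmse(\xi|W)=\|\xi-\E(\xi|W)\|^2.
\]
If $N_1$ and $N_2$ are independent white Gaussian vectors of variances $v_1$ and $v_2$, independent of $X$, then
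\begin{equation}\label{eq:score}
\frac{\E(N_1|X+N_1+N_2)}{v_1}=\frac{\E(N_2|X+N_1+N_2)}{v_2}=\frac{\E(N_1+N_2|X+N_1+N_2)}{v_1+v_2}.
\end{equation}
Let $j(v_1)=\|\E(N_1|X+N_1)\|^2/v_1^2$ be the Fisher information per dimension at noise variance $v_1$. By~\eqref{eq:score} and the tower property, $j$ is nonincreasing. Fix
\[
\tau=1-\theta/2.
\]

For $s,\lambda\ge0$, let $O_s=\sqrt s\,X+Z'$ and $R_\lambda=\sqrt\lambda\,Y+Z''$, where $Z''$ is a new independent white noise. Put $V_\lambda=(V,R_\lambda)$ and
\[
\Phi(s,\lambda)=\frac1k\bigl[I(X;V_\lambda,O_s)-\kappa I(Y;V_\lambda|X)\bigr].
\]
The left side of~\eqref{eq:ineq} is $k\Phi(s_0,0)$, with $s_0=\theta/(1-\theta)$. We have
\[
I(X;V_\lambda,O_s)=I(X;V,O_s)+I(Y;R_\lambda|V,O_s)-I(Y;R_\lambda|V,X).
\]
The I-MMSE relation of Guo, Shamai, and Verd\'u~\cite{GSV} states, in the complex case, that the derivative of $I(\xi;\sqrt\lambda\,\xi+Z''|W)$ in $\lambda$ is $k\,\mmse(\xi|\sqrt\lambda\,\xi+Z'',W)$. It gives
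\begin{equation}\label{eq:der}
\partial_s\Phi=\mmse(X|V_\lambda,O_s),\qquad
\partial_\lambda\Phi=\mmse(Y|V_\lambda,O_s)-(1+\kappa)\mmse(Y|V_\lambda,X).
\end{equation}
Each of these errors is monotone and continuous in $s$ and in $\lambda$, and hence jointly continuous.

\begin{lemma}\label{lem:one}
For $\lambda_0=(1+\kappa)\theta/\kappa$,
\[
\Phi(s_0,0)\le\Phi(0,\lambda_0)+(1+\kappa)\Bigl[\log\frac1{1-\theta}-0.3\,\theta j(\tau)\Bigr].
\]
\end{lemma}

\begin{lemma}\label{lem:two}
For every $V$ with $X\to Y\to V$ and $I(Y;V|X)<\infty$,
\[
\Phi(0,0)\le\frac1kI(X;Y)-g(\kappa)+0.3\,\theta(1+\kappa)j(\tau).
\]
\end{lemma}

Apply Lemma~\ref{lem:two} with $V_{\lambda_0}$ in place of $V$, and add it to Lemma~\ref{lem:one}. The terms in $j(\tau)$ cancel, which proves Theorem~\ref{thm:ineq}.

\subsection{Removing the Direct Observation (Proof of Lemma~\ref{lem:one})}

Fix $(s,\lambda)$ with $s>0$, and put $\nu=1/(1+s)$. Let $\tilde X$ and $\tilde Y$ be the errors of the conditional means of $X$ and $Y$ given $(V_\lambda,O_s)$. Given $(V_\lambda,X)$, the observation $O_s$ says nothing about $Y$. Hence
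\[
\mmse(Y|V_\lambda,X)\le\|\tilde Y-\gamma\tilde X\|^2
\]
for every real $\gamma$. Take $\gamma=\kappa/((1+\kappa)\nu)$. By~\eqref{eq:der},
\begin{align}
\partial_s\Phi-\frac{(1+\kappa)\nu^2}\kappa\,\partial_\lambda\Phi
&\le\|\tilde X\|^2-\frac{1+\kappa}\kappa\Bigl[\|\nu\tilde Y\|^2-(1+\kappa)\Bigl\|\nu\tilde Y-\frac\kappa{1+\kappa}\tilde X\Bigr\|^2\Bigr]\notag\\
&=(1+\kappa)\|\nu\tilde Y-\tilde X\|^2.\label{eq:square}
\end{align}
Let $N_1=\nu(Z+\sqrt s\,Z')=\nu Y+\nu\sqrt s\,O_s-X$. This is white noise of variance $\nu$, and $\nu\tilde Y-\tilde X$ is its estimation error given $(V_\lambda,O_s)$.

Define $v$ by
\[
\frac1v=s+\frac\lambda{1+\lambda}=\frac1\nu-\frac1{1+\lambda}.
\]
The statistic $v\bigl(\sqrt s\,O_s+\sqrt\lambda\,R_\lambda/(1+\lambda)\bigr)$ equals $X$ plus white noise of variance $v$. The covariance of that noise with $N_1$ is $\nu I$. So the statistic has the form $X+N_1+N_2$ with $N_2$ independent of $(X,N_1)$. Estimating $N_1$ from this statistic alone and using~\eqref{eq:score}, we get
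\begin{equation}\label{eq:surplus}
\|\nu\tilde Y-\tilde X\|^2\le\nu-\nu^2j(v).
\end{equation}

Now follow the path
\[
\lambda=\frac{1+\kappa}\kappa\bigl(\nu-(1-\theta)\bigr),\qquad0\le s\le s_0.
\]
It joins $(0,\lambda_0)$ to $(s_0,0)$, and $d\lambda/ds=-(1+\kappa)\nu^2/\kappa$. Integrating~\eqref{eq:square} and~\eqref{eq:surplus}, with $d\nu=-\nu^2ds$, gives
\[
\Phi(s_0,0)-\Phi(0,\lambda_0)\le(1+\kappa)\Bigl[\log\frac1{1-\theta}-\int_{1-\theta}^1j(v)\,d\nu\Bigr].
\]
Consider $\nu=1-\theta+w\theta/2$ with $1/5\le w\le4/5$. This is an interval of length $0.3\,\theta$. On it, $w(1-w)\theta^2\ge4\theta^2/25\ge4\kappa$, and so
\[
\frac1{1+\lambda}\le\frac{2\kappa}{w\theta}\le\frac{(1-w)\theta}2=\tau-\nu\le\frac1\nu-\frac1\tau.
\]
Thus $v\le\tau$ and $j(v)\ge j(\tau)$ on this interval. The lemma follows. \hfill\IEEEQED

\subsection{Bounding the Description Alone (Proof of Lemma~\ref{lem:two})}

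Put $x=1/\kappa+\lambda$ and $y=x+1$, and define
\[
D(\lambda)=\mmse(Y|V_\lambda),\qquad\Sigma(\lambda)=\mmse(Y|V_\lambda,X),\qquad f(\lambda)=y^2\Sigma(\lambda)-y.
\]
We will use the two probability densities
\[
q_1(\lambda)=\frac1{\kappa x^2},\qquad q_2(\lambda)=\frac{1+\kappa}{\kappa y^2},\qquad\lambda\ge0.
\]

\emph{Step 1: Properties of $f$.} For $\mu>0$, the measurement $R_{\lambda+\mu}$ is equivalent to $R_\lambda$ together with a copy of $Y$ in independent noise of variance $1/\mu$. Average that copy and $\E(Y|V_\lambda,X)$ with weights proportional to $\mu$ and $y$. This gives
\[
(y+\mu)^2\Sigma(\lambda+\mu)\le y^2\Sigma(\lambda)+\mu,
\]
that is, $f(\lambda+\mu)\le f(\lambda)$. So $f$ is nonincreasing. This is a form of the single-crossing property in~\cite{GWSV}. By the I-MMSE relation, for every $\Lambda>0$,
\[
\int_0^\Lambda\frac f{y^2}\,d\lambda=\frac1kI(Y;R_\Lambda|V,X)-\log\Bigl(1+\frac{\kappa\Lambda}{1+\kappa}\Bigr)\ge-\frac1kI(Y;V|X),
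\]
where we used $I(Y;V_\Lambda|X)\ge k\log(1+\Lambda)$. Since also $f\le f(0)$, the function $f$ and its shifts are integrable against $q_1$ and $q_2$.

\emph{Step 2: Two estimators.} From now on, fix
\[
\mu=\frac\tau{1-\tau}=\frac{2-\theta}\theta>1.
\]
Split $Z=Z_1+Z_2$ into independent white parts of variances $\tau$ and $1-\tau=1/(1+\mu)$. Do this using extra randomness that is independent of all other variables, and put $X_\tau=X+Z_1$. Given $X$, the vector $X_\tau$ is equivalent to a copy of $Y$ in independent noise of variance $1/\mu$. Hence
\begin{equation}\label{eq:upstream}
\Sigma(\lambda+\mu)=\mmse(Y|V_\lambda,X,X_\tau)\le\mmse(Y|V_\lambda,X_\tau).
\end{equation}
Let
\[
\xi=Y-\E(Y|V_\lambda),\qquad\zeta=\E(Z_1|X_\tau)/\tau,\qquad u=\langle Z,\xi\rangle.
\]
The vector $\xi$ is a function of $(Y,V_\lambda)$, and $X\to X_\tau\to Y\to V_\lambda$ is a Markov chain. So~\eqref{eq:score} gives
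\[
\langle Z_2,\xi\rangle=\frac u{1+\mu},\qquad\langle\zeta,\xi\rangle=u.
\]
Also $\langle\zeta,Z_2\rangle=0$ and $\|\zeta\|^2=j(\tau)$.

The vector $(x\xi+Z)/y$ equals $Y$ minus a function of $(V_\lambda,X)$. Its squared norm is therefore at least $\Sigma(\lambda)$, which gives
\begin{equation}\label{eq:est1}
f(\lambda)\le x^2D(\lambda)-x+2xu.
\end{equation}
For real $\gamma$, the vector $(x\xi+(1+\mu)Z_2-\gamma\zeta)/(y+\mu)$ equals $Y$ minus a function of $(V_\lambda,X_\tau)$. By~\eqref{eq:upstream},
\begin{equation}\label{eq:est2}
f(\lambda+\mu)\le x^2D(\lambda)-x+2x(1-\gamma)u+\gamma^2j(\tau).
\end{equation}
Let $0<p\le1$ and $\gamma=1/p$. Average~\eqref{eq:est1} and~\eqref{eq:est2} with weights $1-p$ and $p$. The unknown correlation $u$ cancels, and
\begin{equation}\label{eq:est}
x^2D(\lambda)-x\ge(1-p)f(\lambda)+pf(\lambda+\mu)-\frac{j(\tau)}p.
\end{equation}
We let $p$ depend on $\lambda$.

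\emph{Step 3: Integration.} We have $I(X;V_\Lambda)\le I(X;Y)$ and $I(Y;V_\Lambda|X)\ge k\log(1+\Lambda)$. Hence, by~\eqref{eq:der},
\[
\Phi(0,0)\le\frac1kI(X;Y)-\kappa\log(1+\Lambda)-\int_0^\Lambda\bigl[D-(1+\kappa)\Sigma\bigr]d\lambda.
\]
The integrand equals
\[
\Bigl(\frac1x-\frac{1+\kappa}y\Bigr)+\kappa(x^2D-x)q_1-\kappa fq_2.
\]
An elementary integration shows that
\[
\lim_{\Lambda\to\infty}\Bigl[\kappa\log(1+\Lambda)+\int_0^\Lambda\Bigl(\frac1x-\frac{1+\kappa}y\Bigr)d\lambda\Bigr]=g(\kappa).
\]
Let $\Lambda_1\sim q_1$ and $\Lambda_2\sim q_2$. Let $\Lambda_1'$ equal $\Lambda_1+\mu$ with conditional probability $p(\Lambda_1)$, and $\Lambda_1$ otherwise. Inserting~\eqref{eq:est} and letting $\Lambda\to\infty$, we obtain
\begin{equation}\label{eq:transport}
\Phi(0,0)\le\frac1kI(X;Y)-g(\kappa)+\kappa\bigl[\E f(\Lambda_2)-\E f(\Lambda_1')\bigr]+\kappa j(\tau)\,\E\frac1{p(\Lambda_1)}.
\end{equation}

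\emph{Step 4: The choice of $p$.} Put $z=\kappa\lambda$ and
\[
\delta=\kappa\mu\le\frac{\theta^2(2-\theta)}{25}\le\frac1{25},\qquad
m=\frac32\mu(1+\kappa)(1+\delta)^2,\qquad
p=\frac{\delta+z}{m(1+z)}\in(0,1].
\]
The variable $\kappa\Lambda_1$ has density $(1+z)^{-2}$. For $\max(z-\delta,0)\le w\le z$, we have $1+w\ge(1+z)/(1+\delta)$. The integral of $\delta+w$ over this range is at most $\frac32\delta z$. Therefore
\[
\Prob(\Lambda_1'>\lambda)-\Prob(\Lambda_1>\lambda)=\int_{\max(z-\delta,0)}^z\frac{(\delta+w)\,dw}{m(1+w)^3}\le\frac{3\delta z(1+\delta)^2}{2m(1+z)^2}=\frac{\kappa z}{(1+\kappa)(1+z)^2}.
\]
On the other hand,
\[
\Prob(\Lambda_2>\lambda)-\Prob(\Lambda_1>\lambda)=\frac{\kappa z}{(1+z)(1+\kappa+z)}\ge\frac{\kappa z}{(1+\kappa)(1+z)^2}.
\]
So $\Lambda_2$ is stochastically larger than $\Lambda_1'$. Since $f$ is nonincreasing, the bracket in~\eqref{eq:transport} is nonpositive. For the last term,
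\[
\kappa\,\E\frac1{p(\Lambda_1)}=\kappa m\int_0^\infty\frac{dz}{(\delta+z)(1+z)}=(1+\kappa)\frac{3(1+\delta)^2}{2(1-\delta)}\,\delta\log\frac1\delta\le1.69\,(1+\kappa)\,\delta\log\frac1\delta.
\]
Put $\vartheta=\theta(2-\theta)\le\min(1,2\theta)$, so that $\delta\le\theta\vartheta/25$. The function $w\log(1/w)$ is increasing on $(0,1/e)$ and is at most $1/e$. Hence
\[
\delta\log\frac1\delta\le\frac\theta{25}\Bigl(\vartheta\log25+\vartheta\log\frac1\vartheta+\vartheta\log\frac1\theta\Bigr)\le\frac\theta{25}\Bigl(\log25+\frac3e\Bigr)<0.173\,\theta.
\]
Since $1.69\times0.173<0.3$, the lemma follows from~\eqref{eq:transport}. \hfill\IEEEQED

\section{Computation of the Capacity Bounds}\label{sec:comp}

\subsection{The Water Level}

The functions $\alpha$ and $\beta$ are concave and upper semicontinuous on $\Kc$, they satisfy $\alpha\ge\beta$, and $\Gamma$ is concave. Thus~\eqref{eq:L} is a convex program. Its maximum is attained, since the objective tends to $-\infty$ as $c$ grows. Let $(K^*,c^*)$ be a maximizer.

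\begin{lemma}\label{lem:dual}
Suppose that $b>0$. There is $\kappa>0$ such that $K^*$ maximizes $\beta+\kappa\alpha$ over $\Kc$, and
\[
(1+\kappa)L=\beta(K^*)+\kappa\alpha(K^*)+\psi(\kappa),\qquad\kappa\le a_1^2(1+tb^2)^{-1/r}.
\]
\end{lemma}

\begin{IEEEproof}
Restrict~\eqref{eq:L} to the convex set on which $\beta$ is finite. By Lagrange duality~\cite[Ch.~5]{BV}, there is $\omega\in[0,1]$ such that $(K^*,c^*)$ maximizes
\[
(1-\omega)\bigl(\beta(K)+\Gamma(c)\bigr)+\omega\Bigl(\alpha(K)-\sum_jc_j\Bigr),
\]
and the maximum equals $L$.

Let $K^\circ$ have blocks $K_1=I/t$, $K_{12}=0$, and $K_2=vv^\Hm$, where $v$ is a unit top right singular vector of $G_{31}^{-1}G_{32}$. Then $K^\circ$ maximizes $\beta$, and
\[
\alpha(K^\circ)-\beta(K^\circ)=\log(1+tb^2)>0.
\]
The case $\omega=0$ is impossible, because $\Gamma$ has no maximizer. If $\omega=1$, then $c^*=0$ and $\alpha(K^\circ)\le L\le\beta(K^*)\le\beta(K^\circ)$, which is also impossible.

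Put $\kappa=\omega/(1-\omega)$. The maximization separates in $K$ and $c$. This gives the first two claims and shows that $c^*$ is given by~\eqref{eq:psi}. The two terms in~\eqref{eq:L} are at least $L$ at $(K^*,c^*)$, and their weighted average is $L$, so they are equal. Therefore
\begin{equation}\label{eq:water}
\alpha(K^*)-\beta(K^*)=\Gamma(c^*)+\sum_jc_j^*=\sum_j\log\frac{\bar a_j^2}\kappa.
\end{equation}
Since $K^*$ maximizes $\beta+\kappa\alpha$ and $\beta(K^*)\le\beta(K^\circ)$, we have $\alpha(K^*)\ge\alpha(K^\circ)$. So the left side of~\eqref{eq:water} is at least $\log(1+tb^2)>0$. It follows that $\kappa<a_1^2$ and $r\log(a_1^2/\kappa)\ge\log(1+tb^2)$.
\end{IEEEproof}

\subsection{Matching the Bounds (Proof of Theorem~\ref{thm:main})}

Take $\kappa$ from Lemma~\ref{lem:dual}. By~\eqref{eq:cond}, it satisfies the hypothesis of Theorem~\ref{thm:upper}. For large $P$, choose $\sigma^2=\sqrt P$. Given $K\in\Kc$, add $\sigma^2(G_{31}^\Hm G_{31})^{-1}$ to the upper left block of $PK$, and divide by
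\[
P'=P+\sigma^2\tr\bigl((G_{31}^\Hm G_{31})^{-1}\bigr).
\]
The resulting matrix $K'$ lies in $\Kc$, and the bracket in~\eqref{eq:upper} is at most $(1+\kappa)t\log P'+\beta(K')+\kappa\alpha(K')$. By Lemma~\ref{lem:dual},
\[
C(P)\le t\log P'+L+t\log(1+P^{-1/2})=t\log P+L+O(P^{-1/2}).
\]
Proposition~\ref{prop:lower} gives the reverse inequality. \hfill\IEEEQED

\subsection{A Single-Antenna Relay (Proof of Corollary~\ref{cor:single})}

Here $AG_{32}\ne0$ is equivalent to $\phi<\pi/2$, and the stated inequality is~\eqref{eq:cond}. For fixed $K$, the best $c$ makes the two terms in~\eqref{eq:L} equal. Their common value is
\[
\beta+\log\frac{1+a^2}{1+a^2e^{-(\alpha-\beta)}},
\]
which increases in $\beta$ and in $\alpha-\beta$.

Write $K_1=K_{1|2}+ww^\Hm$ and $K_{12}=\sqrt{K_2}\,w$. Let $\rho$ be the length of $w$, and let $p$ be the smallest eigenvalue of $K_{1|2}$. With $w'=w+\sqrt{K_2}\,G_{31}^{-1}G_{32}$,
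\[
e^{\alpha-\beta}=1+w'^\Hm K_{1|2}^{-1}w'\le1+\frac{(b+\rho)^2}p,\qquad
|K_{1|2}|\le p\Bigl(\frac{1-\rho^2-p}{t-1}\Bigr)^{t-1}.
\]
For every admissible $(p,\rho)$, both upper bounds are attained as follows. Take $K_2=1$ and $w$ along $G_{31}^{-1}G_{32}$. Give $K_{1|2}$ the eigenvalue $p$ in that direction and the eigenvalue $(1-\rho^2-p)/(t-1)$ in all orthogonal directions. \hfill\IEEEQED

\subsection{Comparison with Other Bounds (Proof of Proposition~\ref{prop:compare})}

The cutset bound is the maximum of $\min\{I(X_1,X_2;Y_3),\,I(X_1;Y_2,Y_3|X_2)\}$ over input distributions. For the input $\CN(0,PK^*)$, this minimum is at least
\[
t\log P+\min\Bigl\{\alpha(K^*),\ \beta(K^*)+\sum_j\log(1+a_j^2)\Bigr\}.
\]
Since $c^*$ is finite and nonzero, both terms in the braces exceed $L$. This proves the first statement.

For the second, suppose that a maximizer $K$ of $\beta+\kappa\alpha$ has $K_{12}=0$. As in the proof of Lemma~\ref{lem:dual}, $\alpha(K)>\beta(K)>-\infty$. Hence $G_{32}K_2\ne0$ and $K_1$ is positive definite. Replace $K_{12}$ by $\epsilon G_{31}^{-1}G_{32}K_2$. For small $\epsilon>0$ the matrix stays in $\Kc$, and $\beta$ changes by $O(\epsilon^2)$. Meanwhile, $\alpha$ increases by
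\[
2\epsilon\tr\bigl((G_{3*}KG_{3*}^\Hm)^{-1}G_{32}K_2G_{32}^\Hm\bigr)+O(\epsilon^2),
\]
and the trace is positive. This is a contradiction. By compactness, the maximum of $\beta+\kappa\alpha$ over $K_{12}=0$ is strictly below its maximum over $\Kc$. Now apply~\eqref{eq:code} to the code's own matrix $K$, and repeat the proof of Theorem~\ref{thm:main}.

For the third, recall that the partial decode--forward bound is at most the supremum of $I(U;Y_2|X_2)+I(X_1;Y_3|U,X_2)$. If $a_1\le1$, then $Y_2$ is a stochastically degraded version of $Y_3$ given $X_2$. The sum is therefore at most $I(X_1;Y_3|X_2)\le t\log P+\beta(K^\circ)+o(1)$. Taking $K=K^\circ$ and a small positive $c$ in~\eqref{eq:L} shows that $L>\beta(K^\circ)$. \hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{vdM} E.~C. van der Meulen, ``Three-terminal communication channels,'' \emph{Adv. Appl. Probab.}, vol.~3, pp.~120--154, 1971.

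\bibitem{CEG} T.~M. Cover and A.~El Gamal, ``Capacity theorems for the relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, pp.~572--584, 1979.

\bibitem{JK} X.~Jin and Y.-H. Kim, ``The approximate capacity of the MIMO relay channel,'' arXiv:1509.01931, 2015.

\bibitem{WO} X.~Wu and A.~\"Ozg\"ur, ``Cut-set bound is loose for Gaussian relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.

\bibitem{WBO} X.~Wu, L.~P. Barnes, and A.~\"Ozg\"ur, ```The capacity of the relay channel': Solution to Cover's problem in the Gaussian case,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.

\bibitem{LO} J.~Liu and A.~\"Ozg\"ur, ``Capacity upper bounds for the relay channel via reverse hypercontractivity,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.

\bibitem{GN} A.~Gohari and C.~Nair, ``Outer bounds for multiuser settings: The auxiliary receiver approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.

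\bibitem{EGN} A.~El Gamal, A.~Gohari, and C.~Nair, ``A strengthened cutset upper bound on the capacity of the relay channel and applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022; arXiv:2101.11139.

\bibitem{CMG} H.-F. Chong, M.~Motani, and H.~K. Garg, ``Generalized backward decoding strategies for the relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, pp.~394--401, 2007.

\bibitem{LC} S.-H. Lee and S.-Y. Chung, ``Noisy network coding with partial DF,'' arXiv:1505.05435, 2015.

\bibitem{Pon} J.~Ponniah, ``The capacity of the relay channel,'' arXiv:2609.15709, 2026.

\bibitem{Shiu} C.~H.~M. Shiu, ``Counterexample to a proposed capacity characterization of the relay channel,'' arXiv:2609.18727, 2026.

\bibitem{EGK} A.~El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem{WSS} H.~Weingarten, Y.~Steinberg, and S.~Shamai, ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, pp.~3936--3964, 2006.

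\bibitem{Cou} T.~A. Courtade, ``Strengthening the entropy power inequality,'' arXiv:1602.03033, 2016.

\bibitem{GSV} D.~Guo, S.~Shamai, and S.~Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, pp.~1261--1282, 2005.

\bibitem{GWSV} D.~Guo, Y.~Wu, S.~Shamai, and S.~Verd\'u, ``Estimation in Gaussian noise: Properties of the minimum mean-square error,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, pp.~2371--2385, 2011.

\bibitem{BV} S.~Boyd and L.~Vandenberghe, \emph{Convex Optimization}. Cambridge University Press, 2004.

\end{thebibliography}
\end{document}
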